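# Multiple Zeta Values and the Multiplicity of Superstring Amplitudes

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask how many gluons a tree-level open superstring amplitude needs in order to contain all multiple zeta values (MZVs) of a given weight. On null-plane kinematics we compute the four-dimensional MHV amplitude to all orders in $\alpha'$, for any number $N$ of gluons. It is one entry of the Drinfeld associator of two $(N-2)\times(N-2)$ matrices built from Parke–Taylor factors. As a consequence this single helicity amplitude contains every MZV of depth at most $N-3$, and every MZV of weight $w$ once $N\ge w/2+3$. Conversely, for $N\le w/170$ the ten-dimensional amplitude with all its polarizations contains at most $e^{0.273w}$ independent MZVs of weight $w$. These statements are unconditional. With the usual identification of MZVs and motivic MZVs, they show that the multiplicity needed is of order exactly $w$. They also fix the logarithm of the number of independent MZVs up to a constant factor, uniformly in $N$ and $w$.

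## 1. Introduction

The low-energy expansion of a string amplitude attaches a number to every higher-derivative interaction. At tree level these numbers are MZVs, and the order $\alpha'^w$ carries weight $w$. Their number is expected to grow exponentially with $w$. One therefore wants to know how they are organized, and also which of them really occur.

Schlotterer and Stieberger [1] addressed the first question. Let $\phi$ map motivic MZVs to words in odd letters $f_3,f_5,\dots$ and a commuting letter $f_2$. For the vector of color-ordered amplitudes they proposed

$$\phi(\mathcal A^m)=\Big(\sum_{k\ge0}f_2^kP_{2k}\Big)\sum_{l\ge0}\ \sum_{i_1,\dots,i_l}f_{i_1}\cdots f_{i_l}\,M_{i_l}\cdots M_{i_1}\,A. \tag{1.1}$$

Here $A$ collects $(N-3)!$ Yang–Mills (YM) amplitudes, and $P_{2k},M_i$ are matrices of polynomials in the Mandelstam invariants. The formula was found at five points through weight 16 and was tested further in [2]. Drummond and Ragoucy [3] rewrote it as a coaction formula and related it to the Drinfeld associator. The associator, in representations of size $(N-2)!$, yields a recursion for the whole expansion [4,5]. Related formulae were obtained in [6,7], and motivic lifts were constructed in [8].

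Eq. (1.1) displays every word, but it does not say whether their kinematic coefficients are independent. At four points the $M_i$ commute, and at five points a relation among their commutators appears at weight 18 [1,3]. It was observed in [3] that such relations remove MZVs from the amplitude and become weaker as $N$ grows. For an actual amplitude in $D$ dimensions there are two further losses. The invariants obey Gram constraints, and there are at most $D^N$ polarization components against $(N-3)!$ entries of $A$. To our knowledge, it has not been determined whether all MZVs survive, or at what multiplicity.

In this work we answer both questions. Our starting point is a closed formula for the maximally helicity violating (MHV) amplitude on a family of complex kinematics:

$$\mathcal A_{\rm MHV}=C\,\Big[\,U\,\Phi\big(-\alpha'\,U^{-1}\mathsf a\,U,\ \alpha'\,\mathsf b\big)\Big]_{0,N-3}. \tag{1.2}$$

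Here $\Phi$ is the associator, $\mathsf a$ and $\mathsf b$ are diagonal, $U$ is a triangular matrix of Parke–Taylor factors, and $C$ does not depend on $\alpha'$.

Let $\mathcal Z_w$ be the $\mathbb Q$-span of the MZVs of weight $w$, and $\mathfrak D_r\mathcal Z_w$ the span of those of depth at most $r$. Let $\mathcal Z^D_w(N)$ and $\mathcal Z^{\rm MHV}_w(N)$ be the subspaces occurring in the color-ordered $N$-gluon amplitude and in its MHV component. For $N\ge4$, $w\ge2$ and $4\le D\le10$ we prove

$$\mathfrak D_{N-3}\mathcal Z_w\subset\mathcal Z_w^{\rm MHV}(N)\subset\mathcal Z^D_w(N),\qquad \dim\mathcal Z_w^D(N)\le(8D)^N\binom{2w+DN}{(D-1)N}. \tag{1.3}$$

The two sides match in order of magnitude. For $N\ge6$ and $w\ge16$,

$$\frac1{200}\le\frac{\log\dim\mathcal Z^D_w(N)}{\min(N,w)\,\log(2+w/N)}\le29. \tag{1.4}$$

The least multiplicity $N(w)$ at which all of $\mathcal Z_w$ occurs satisfies

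$$\frac w{170}<N(w)\le\frac w2+3. \tag{1.5}$$

Both (1.4) and (1.5) also hold for the MHV component alone.

Eqs. (1.2), (1.3) and the upper bounds in (1.4), (1.5) are unconditional. The two lower bounds assert linear independence of real numbers. They assume the period conjecture, by which MZVs satisfy only the motivic relations. The same assumption is implicit in [1], cf. [8]. None of our proofs uses (1.1).

The paper is arranged as follows. Section 2 collects the facts on MZVs that we need. In section 3 we derive (1.2). Section 4 exhibits many independent motivic MZVs of bounded depth. In section 5 we prove (1.3)–(1.5) and return to (1.1). Appendix A contains a limit used in section 3.

## 2. Aspects of multiple zeta values

We follow the conventions of [1]:

$$\zeta_{n_1,\dots,n_r}=\sum_{0<k_1<\dots<k_r}k_1^{-n_1}\cdots k_r^{-n_r},\qquad n_r\ge2. \tag{2.1}$$

The weight is $w=\sum n_l$ and the depth is $r$. By the stuffle product, depth is subadditive under multiplication. By duality, an MZV of depth $r$ equals one of depth $w-r$. Hence

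$$\mathfrak D_{\lfloor w/2\rfloor}\mathcal Z_w=\mathcal Z_w. \tag{2.2}$$

The motivic MZVs $\zeta^m_{n_1,\dots,n_r}$ span a graded integral domain $\mathcal H$, which maps onto the real MZVs. Brown [9] proved that $\dim\mathcal H_w=d_w$, where $d_w=d_{w-2}+d_{w-3}$ and $d_2=d_3=d_4=1$. Let $\rho=1.3247\ldots$ be the real root of $\rho^3=\rho+1$. Induction gives

$$d_w\ge\rho^{w-4}>\tfrac14\,e^{0.281w},\qquad w\ge2. \tag{2.3}$$

The period conjecture states that $\mathcal H_w\to\mathcal Z_w$ is injective.

For non-commuting $x,y$ the associator is defined by

$$\frac{dL}{dz}=L\Big(\frac xz+\frac y{1-z}\Big),\qquad L=z^x\big(1+O(z)\big),\qquad \Phi(x,y)=\lim_{z\to1}L(z)\,(1-z)^y. \tag{2.4}$$

It starts as $\Phi=1+\zeta_2(yx-xy)+\dots$. Its part $\Phi_w$ of degree $w$ has coefficients in $\mathcal Z_w$, and the word $yx^{n_1-1}\cdots yx^{n_r-1}$ has the coefficient (2.1) [10]. For small matrices $x,y$ the series converges and (2.4) remains valid. Adding scalars to $x$ and $y$ multiplies $L$ by scalar powers of $z$ and $1-z$. Thus $\Phi$, and each $\Phi_w$, is invariant under such shifts.

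## 3. Open superstring amplitude

We label the gluons $0,1,\dots,n,p,q$, where $n=N-3$, and fix $(z_0,z_p,z_q)=(0,1,\infty)$. With $s_{ij}=\alpha'(k_i+k_j)^2$, the amplitude for this color ordering is [11]

$$\mathcal A=\sum_{\sigma\in S_n}F^\sigma A_{YM}(0,\sigma,p,q),\qquad F^\sigma=\!\!\int\limits_{0<z_1<\dots<z_n<1}\!\!d^nz\ u\,\prod_{k=1}^n\ \sum_{j\prec k}\frac{s_{jk}}{z_k-z_j}. \tag{3.1}$$

Here $u=\prod|z_i-z_j|^{s_{ij}}$ runs over all pairs in $\{0,1,\dots,n,p\}$, and $j\prec k$ means that $j$ precedes $k$ in the list $(0,\sigma)$. The $F^\sigma$ are holomorphic near $s_{ij}=0$, where they equal $\delta_{\sigma,\rm id}$. Their parts $F^\sigma_w$ of degree $w$ have coefficients in $\mathcal Z_w$ [4,5].

Write the coefficient of $\alpha'^w$ as $\mathcal A_w=\sum_i\xi_iR_i$. The $R_i$ are linearly independent rational functions, with rational coefficients, of on-shell momenta and polarizations in $D$ dimensions. By definition $\mathcal Z_w^D(N)$ is the span of the $\xi_i$. Equivalently, a linear form $\chi:\mathcal Z_w\to\mathbb Q$ vanishes on $\mathcal Z^D_w(N)$ if and only if

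$$\sum_\sigma\chi(F_w^\sigma)\,A_{YM}(0,\sigma,p,q)=0 \tag{3.2}$$

identically for complex kinematics. Restricting (3.2) to MHV configurations in $D=4$ defines $\mathcal Z_w^{\rm MHV}(N)\subset\mathcal Z_w^D(N)$.

For MHV configurations the YM amplitudes are [12]

$$A_{YM}(0,\sigma,p,q)=C\ {\rm PT}(\sigma),\qquad {\rm PT}(\sigma)=\frac{\langle0p\rangle}{\langle0\sigma_1\rangle\langle\sigma_1\sigma_2\rangle\cdots\langle\sigma_np\rangle}. \tag{3.3}$$

The factor $C=\langle ij\rangle^4/(\langle0p\rangle\langle pq\rangle\langle q0\rangle)$, with $i,j$ the gluons of negative helicity, does not depend on $\sigma$.

### 3.1. Null-plane kinematics

Let both spinor brackets be $2\times2$ determinants, so that $s_{ij}=\alpha'\langle ij\rangle[ij]$. For $k=1,\dots,n$ choose

$$\lambda_0=(1,0),\quad\lambda_k=(b_k,a_k),\quad\lambda_p=(0,1),\qquad \tilde\lambda_0=(0,-1),\quad\tilde\lambda_k=(1,\epsilon k),\quad\tilde\lambda_p=(\tau,1). \tag{3.4}$$

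Momentum conservation determines $k_q$. The condition $k_q^2=0$ is linear in $\tau$ and gives $\tau=-\sum(a_k+b_k)+O(\epsilon)$. We have $\langle0k\rangle=a_k$, $\langle kp\rangle=b_k$, $\langle jk\rangle=b_ja_k-a_jb_k$, and

$$s_{0k}=\alpha'a_k,\qquad s_{kp}=\alpha'b_k(1-\epsilon k\tau),\qquad s_{jk}=\alpha'\epsilon\,(k-j)\langle jk\rangle. \tag{3.5}$$

At $\epsilon=0$ the momenta $k_1,\dots,k_n$ lie in a null plane. The factors ${\rm PT}(\sigma)$ remain finite, and the $a_k,b_k$ are free variables.

Put $\mu_j=a_1+\dots+a_j$ and $\nu_j=b_1+\dots+b_j$, with $\mu_0=\nu_0=0$. We use matrices with indices $0,\dots,n$. Two are diagonal, $\mathsf a={\rm diag}(\mu_j)$ and $\mathsf b={\rm diag}(\nu_j)$. Two more, $U$ and $J$, are upper triangular with $U_{ii}=1$, $J_{ii}=0$ and, for $i<j$,

$$U_{ij}=\frac1{a_{i+1}\langle i+1,i+2\rangle\cdots\langle j-1,j\rangle\,b_j},\qquad J_{ij}=\frac{\nu_j-\nu_i}{b_{i+1}\langle i+1,i+2\rangle\cdots\langle j-1,j\rangle\,b_j}. \tag{3.6}$$

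They are related by

$$UJ=U\mathsf a-\mathsf aU. \tag{3.7}$$

To see this, fix $i<j$. Set $r_k=a_k/b_k$ for $k>i$ and $r_i=0$. For $i\le l<j$ one has $U_{il}J_{lj}=U_{ij}(r_{l+1}-r_l)(\nu_j-\nu_l)$. Summation by parts turns the sum over $l$ into $U_{ij}\sum_{i<k\le j}r_kb_k=U_{ij}(\mu_j-\mu_i)$.

With $X=J-\mathsf a=-U^{-1}\mathsf aU$ and $Y=\mathsf b$, the claim (1.2) at $\epsilon=0$ reads

$$\mathcal A/C=\big[\,U\,\Phi(\alpha'X,\alpha'Y)\,\big]_{0n}. \tag{3.8}$$

We look at $N=4$ and $N=5$ before proving it.

### 3.2. $N=4$

At four points the null plane imposes no restriction. We have

$$U=\begin{pmatrix}1&\frac1{ab}\\0&1\end{pmatrix},\qquad X=\begin{pmatrix}0&\frac1b\\0&-a\end{pmatrix},\qquad Y=\begin{pmatrix}0&0\\0&b\end{pmatrix}.$$

Solving (2.4) gives the Veneziano amplitude, as in [3,4]:

$$\frac{\mathcal A}C=\frac{\alpha'}b\int_0^1dz\,z^{\alpha'a-1}(1-z)^{\alpha'b}=\frac1{ab}\,\frac{\Gamma(1+\alpha'a)\,\Gamma(1+\alpha'b)}{\Gamma(1+\alpha'a+\alpha'b)}.$$

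### 3.3. $N=5$

The first row of $UX=-\mathsf aU$ vanishes. Hence (3.8) predicts for the coefficient of $\alpha'^2\zeta_2$

$$[UYX]_{02}=\frac1{a_1b_2}-\frac{\mu_2\nu_2}{a_1\langle12\rangle b_2}=-\frac{a_1b_1+2a_1b_2+a_2b_2}{a_1\langle12\rangle b_2}.$$

On the null plane, the first row of the matrix $P_2$ given in [1] is $\alpha'^2(-a_1b_1-a_1b_2-a_2b_2,\ a_2b_1)$. Contracting it with ${\rm PT}(1,2)=1/(a_1\langle12\rangle b_2)$ and ${\rm PT}(2,1)=-1/(a_2\langle12\rangle b_1)$ gives the same result.

### 3.4. General $N$

Expanding the product in (3.1) assigns to each $k$ a parent $\pi(k)\prec k$. This gives a tree $T$ on $\{0,\dots,n\}$ rooted at $0$. A given tree arises from all orderings $\sigma$ in which parents precede their children. For these orderings

$$\sum_\sigma{\rm PT}(\sigma)=\prod_{k=1}^n\frac{\langle\pi(k)\,p\rangle}{\langle\pi(k)\,k\rangle\langle kp\rangle}. \tag{3.9}$$

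This follows by induction on the leaves. Inserting a leaf $k$ between neighbors $i,j$ multiplies PT by $\langle ij\rangle/(\langle ik\rangle\langle kj\rangle)$. By the Schouten identity these factors telescope over the positions between $\pi(k)$ and $p$. Therefore

$$\frac{\mathcal A}C=\sum_T\ \prod_{k=1}^n\frac{\alpha'\,[\pi(k)\,k]\,\langle\pi(k)\,p\rangle}{\langle kp\rangle}\int u\,\omega_T,\qquad\omega_T=\prod_{k=1}^n\frac{dz_k}{z_k-z_{\pi(k)}}. \tag{3.10}$$

Expansions of the MHV amplitude in tree graphs were first given by Stieberger and Taylor [13].

Both sides of (3.8) are rational in $a_k,b_k$ at each order in $\alpha'$. We may thus assume $a_k,b_k>0$ and $\langle jk\rangle>0$ for $j<k$, with $\alpha'>0$ small. Appendix A shows that the limit $\epsilon\to0$ of (3.10) is

$$\frac{\mathcal A}C=\sum_{S_1|\dots|S_m}\ \int\limits_{0<z_1<\dots<z_m<1}\ \prod_{l=1}^m\alpha'\,\hat J_{S_l}\,z_l^{\alpha'a_{S_l}-1}(1-z_l)^{\alpha'b_{S_l}}\,dz_l. \tag{3.11}$$

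The sum runs over all decompositions of $\{1,\dots,n\}$ into consecutive intervals, and $a_S=\sum_{k\in S}a_k$, $b_S=\sum_{k\in S}b_k$. The coefficient $\hat J_S$ depends only on the list of $(a_k,b_k)$ with $k\in S$. In particular it does not depend on $\alpha'$. We shall not need its explicit form.

Let $\hat J$ be the strictly upper triangular matrix with entries $\hat J_{ij}=\hat J_{\{i+1,\dots,j\}}$. Let $G_{ij}(z)$ be the expression (3.11) for the gluons $i+1,\dots,j$, with the upper limit $1$ replaced by $z$. Set $G_{ii}=1$ and $G_{ij}=0$ for $i>j$. Then $G_{ij}(1)$ is itself an amplitude, with fewer gluons, divided by its factor $C$.

With $\Lambda=z^{\alpha'\mathsf a}(1-z)^{\alpha'\mathsf b}$, differentiation gives $G'=(\alpha'/z)\,G\Lambda^{-1}\hat J\Lambda$. Hence $H=G\Lambda^{-1}$ satisfies

$$H'=\alpha'H\Big(\frac{\hat J-\mathsf a}z+\frac{\mathsf b}{1-z}\Big). \tag{3.12}$$

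For small $z$ the integrals behave as $G_{ij}=z^{\alpha'(\mu_j-\mu_i)}(V_{ij}+O(z))$. The unipotent matrix $V$ is fixed by $(\mu_j-\mu_i)V_{ij}=(V\hat J)_{ij}$. It is therefore independent of $\alpha'$, and $\hat J-\mathsf a=-V^{-1}\mathsf aV$.

Let $L$ be the solution (2.4) of (3.12). Then

$$H=z^{-\alpha'\mathsf a}\big(V+O(z)\big),\qquad VL=z^{-\alpha'\mathsf a}\big(V+O(z)\big).$$

The constant matrix $H(VL)^{-1}$ tends to $1$ as $z\to0$, so $H=VL$. Letting $z\to1$ we obtain

$$G(1)=V\,\Phi\big(-\alpha'V^{-1}\mathsf aV,\ \alpha'\mathsf b\big). \tag{3.13}$$

It remains to take $\alpha'\to0$. The right side tends to $V$. Since $F^\sigma\to\delta_{\sigma,\rm id}$, the entry $G_{ij}(1)$ tends to ${\rm PT}(i+1,\dots,j)=U_{ij}$. Thus $V=U$, which proves (3.8).

## 4. Motivic multiple zeta values

To turn the inclusion in (1.3) into a count, we need many independent MZVs of bounded depth. We obtain them by reducing the motivic derivations modulo 2, a method taken from [9]. Formula (4.1) below is the depth-graded coaction of [14,15], which we rederive without its signs.

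### 4.1. Derivations at maximal depth

Recall that $\zeta^m_{n_1,\dots,n_r}=(-1)^rI^m(0;10^{n_1-1}\cdots10^{n_r-1};1)$. For odd $k\ge3$ there is a derivation $\partial_k$ of $\mathcal H$, which lowers the weight by $k$ and kills $\zeta_2^m$ [16]. It acts as a sum over all strings $v$ of $k$ consecutive interior letters. Each string is deleted, and is weighted by the coefficient of $\zeta^m_k$ in $I^m(c;v;c')$. Here $c,c'$ are the two letters adjacent to $v$.

This integral vanishes if $c=c'$ or if $v$ contains no $1$. Reversing the path changes it at most by a sign. Moreover

$$I^m(0;0^i10^j;1)=(-1)^{i+1}\binom{i+j}i\,\zeta^m_{i+j+1}.$$

So $\partial_k$ lowers the number of letters $1$, that is the depth. Modulo depth $r-2$, only strings with a single $1$ contribute. There are two kinds:

- If $(c,c')=(0,1)$, the string consists of $k-n_l$ zeros followed by the whole block $10^{n_l-1}$.
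- If $(c,c')=(1,0)$, it consists of $0^{n_{l-1}-1}1$ followed by $k-n_{l-1}$ zeros.

For indices $n_l\ge2$ this gives, modulo depth $r-2$,

$$\partial_k\zeta^m_{n_1,\dots,n_r}\equiv\pm\delta_{k,n_1}\zeta^m_{n_2,\dots,n_r}+\sum_{l=2}^r\left[\pm\binom{k-1}{n_l-1}\pm\binom{k-1}{n_{l-1}-1}\right]\zeta^m_{\dots,\,n_{l-1}+n_l-k,\,\dots}. \tag{4.1}$$

In the last term $n_{l-1},n_l$ are replaced by a single index. The term is present only if this index is at least 2.

### 4.2. An independent family

For $e\ge2$, let $\Sigma_e$ be the set of numbers $2j+1$ such that $j<2^e$ has exactly $\lfloor e/2\rfloor$ binary digits equal to $1$. For example $\Sigma_2=\{3,5\}$. The elements of $\Sigma_e$ are less than $2^{e+1}$, and

$$|\Sigma_e|=\binom e{\lfloor e/2\rfloor}\ge\max\Big(2^{e/2},\ \frac{2^e}{e+1}\Big). \tag{4.2}$$

By Lucas' theorem, for $k,k'\in\Sigma_e$ the coefficient $\binom{k-1}{k'-1}$ is odd only if $k=k'$.

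Take $k$ and all $n_l$ in $\Sigma_e$, and reduce (4.1) modulo 2. Every surviving term deletes one index equal to $k$. An index in position $l<r$ is deleted twice, and the last index once. So only $\delta_{k,n_r}\zeta^m_{n_1,\dots,n_{r-1}}$ remains.

The terms of lower depth that were dropped in (4.1) are killed by $r-1$ further derivations. Hence, for $\mathbf k,\mathbf n\in\Sigma_e^r$ of equal weight, $\partial_{k_1}\cdots\partial_{k_r}\zeta^m_{\mathbf n}$ is an integer and

$$\partial_{k_1}\cdots\partial_{k_r}\,\zeta^m_{\mathbf n}\equiv\delta_{\mathbf k,\mathbf n}\pmod2. \tag{4.3}$$

This agrees with the coefficients $-5$ of $f_5f_3$ in $\phi(\zeta^m_{3,5})$ and $25$ of $f_5f_5f_3$ in $\phi(\zeta^m_{3,5,5})$ found in [1].

The functionals in (4.3) vanish on multiples of $\zeta_2^m$. Therefore the $\zeta^m_{\mathbf n}$ with $\mathbf n\in\Sigma_e^r$ are linearly independent modulo $\zeta_2^m$. Since $\mathcal H$ is a domain, all products $(\zeta_2^m)^j\zeta^m_{\mathbf n}$ are linearly independent.

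Suppose that $r\equiv w\pmod 2$ and $2^{e+1}r\le w$. Then each $\mathbf n\in\Sigma_e^r$ gives one such product of weight $w$. Its period has depth at most $r+1$, because $\zeta_2^j$ is a rational multiple of $\zeta_{2j}$. Under the period conjecture we conclude that

$$\dim\mathfrak D_{r+1}\mathcal Z_w\ge|\Sigma_e|^r. \tag{4.4}$$

## 5. Multiple zeta content of the open superstring amplitude

### 5.1. All depths up to $N-3$ occur

Let $\chi$ vanish on $\mathcal Z_w^{\rm MHV}(N)$. We must show that it kills every MZV of depth at most $n=N-3$.

Put $g=\chi(\Phi_w)$. This is a homogeneous polynomial in $x,y$ with rational coefficients, invariant under scalar shifts of $x$ and $y$. For the matrices of section 3.1 with $m$ gluons in the null plane, define

$$E_m=[\,U\,g(X,Y)\,]_{0m}.$$

By (3.2) and (3.8) we have $E_n=0$.

For any upper triangular $X$ and diagonal $Y$, matrix multiplication gives

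$$g(X,Y)_{ij}=\sum_{k\ge0}\ \sum_{i=i_0<\dots<i_k=j}X_{i_0i_1}\cdots X_{i_{k-1}i_k}\ c_k\big(X_{i_0i_0},Y_{i_0i_0};\dots;X_{i_ki_k},Y_{i_ki_k}\big). \tag{5.1}$$

The polynomials $c_k$ depend only on $g$. By shift invariance they involve only differences of the diagonal entries, and $c_0=0$. We now argue in three steps.

First, $E_m=0$ implies $E_{m-1}=0$. Insert (5.1) into $E_m$. A pole at $\langle m-1,m\rangle=0$ can come only from the last factor $J_{im}$ of a chain, with $i\le m-2$. Take the collinear limit $\lambda_{m-1}\to\theta\lambda$, $\lambda_m\to(1-\theta)\lambda$. By (3.6),

$$\langle m-1,m\rangle\,J_{im}\ \longrightarrow\ \frac{J_{i,m-1}}{\theta(1-\theta)},$$

where the right side has $\lambda$ as its last spinor. The diagonal entries $-\mu_m,\nu_m$ become those of the merged configuration. Hence $\langle m-1,m\rangle E_m$ tends to $E_{m-1}/(\theta(1-\theta))$. It follows that $E_m=0$ for all $m\le n$.

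Second, $c_m=0$ for all $m\le n$. If $c_0,\dots,c_{m-1}$ vanish, only the chain $0<1<\dots<m$ contributes to $E_m$, so

$$E_m=\frac{c_m(0,0;-\mu_1,\nu_1;\dots;-\mu_m,\nu_m)}{b_1\cdots b_m}.$$

The $\mu_j,\nu_j$ are free variables. Shift invariance then gives $c_m=0$, and induction applies.

Third, $g$ vanishes on all pairs of upper triangular matrices of size $n+1$. For diagonal $Y$ this is (5.1). A triangular $Y$ with distinct diagonal entries is diagonalized by a triangular conjugation, and such $Y$ are dense.

Now choose $X={\rm diag}(t_0,\dots,t_n)$, and let $Y$ have entries $1$ directly above the diagonal and $0$ elsewhere. For $r\le n$ the entry $g(X,Y)_{0r}$ is a polynomial in the $t_j$. Its coefficient of $t_0^{k_0}\cdots t_r^{k_r}$ is the coefficient of the word $x^{k_0}yx^{k_1}\cdots yx^{k_r}$ in $g$. All these coefficients vanish, so $\chi(\zeta_{n_1,\dots,n_r})=0$ for $r\le n$.

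This proves the inclusions in (1.3). Together with (2.2) it proves the upper bound in (1.5).

### 5.2. Counting with planar poles

The sum (3.1) has $(N-3)!$ terms, and its non-planar poles cancel only between them. For an upper bound we use instead the local form of the amplitude, [11] and eq. (3.5) of [17]. In that form $\mathcal A$ is $\alpha'^{N-3}$ times a sum of integrals $\int u\,\omega$ of logarithmic forms over the domain in (3.1). Their coefficients are polynomials, linear in each polarization and of degree $N-2$ in the momenta.

By Theorem 1.1 of [8], each such integral is a sum over sets $K$ of non-crossing chords of the $N$-gon. Each term is a function holomorphic near $s_{ij}=0$, divided by $\prod_{c\in K}s_c$. Here $s_c=\alpha'k_c^2$ is the invariant of the planar channel $c$. Completing each $K$ to a triangulation $\mathcal T$, we get

$$\mathcal A_w=\sum_{\mathcal T}\frac{Q_{\mathcal T}}{\prod_{c\in\mathcal T}k_c^2}. \tag{5.2}$$

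The polynomials $Q_{\mathcal T}$ are linear in each polarization and of degree $2w+N-2$ in the momenta.

There are at most $4^N$ triangulations and $D^N$ monomials in the polarizations. The mass-shell conditions reduce each energy to the power $0$ or $1$, which leaves $2^N$ choices. The remaining $(D-1)N$ components give at most $\binom{2w+DN}{(D-1)N}$ monomials. So $\mathcal A_w$ is a linear combination, with numerical coefficients, of at most

$$(8D)^N\binom{2w+DN}{(D-1)N} \tag{5.3}$$

rational functions defined over $\mathbb Q$.

Functions defined over $\mathbb Q$ that are independent over $\mathbb Q$ remain independent over $\mathbb C$. Hence the $\xi_i$ of section 3 lie in the $\mathbb Q$-span of these numerical coefficients. This completes the proof of (1.3).

### 5.3. Growth and minimal multiplicity

We have $\mathcal Z^D_w(N)\subset\mathcal Z_w^{10}(N)$. Applying $\binom ab\le(ea/b)^b$ to (5.3) gives

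$$\log\dim\mathcal Z_w^D(N)\le N\,\gamma(w/N),\qquad\gamma(t)=\log80+9+9\log\frac{2t+10}9. \tag{5.4}$$

Since $\gamma(t)\le29\log(2+t)$, this gives the upper bound in (1.4) for $N\le w$. For $N\ge w$ it follows from $\dim\mathcal Z_w\le2^w$.

The function $\gamma$ is concave with $\gamma(0)>0$, so $\gamma(t)/t$ decreases. Moreover $\gamma(170)<46.4$. Therefore

$$\dim\mathcal Z_w^D(N)\le e^{0.273w}\qquad\text{for }N\le w/170. \tag{5.5}$$

By (2.3) this is less than $4e^{-0.008w}d_w$. It is smaller than $d_w$, since $N\ge4$ forces $w\ge680$. Under the period conjecture this proves the lower bound in (1.5), and shows that only an exponentially small fraction of $\mathcal Z_w$ occurs in this range. Because $\gamma(t)/t\to0$, any exponential lower bound on $\dim\mathcal Z_w$ would already imply $N(w)\ge cw$ for some $c>0$.

For the lower bound in (1.4), let $r$ be the largest integer with $r\equiv w\pmod2$ and $r\le\min(N-4,w/8)$. For $N\ge6$ and $w\ge16$ this minimum is at least 2, and so $r\ge\min(N,w)/24$. Let $e$ be the largest integer with $2^{e+1}r\le w$. Then

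$$2^e\ge\max\Big(4,\frac w{4N}\Big)\ge\Big(2+\frac wN\Big)^{1/4}.$$

Combining section 5.1 with (4.2) and (4.4), we find

$$\log\dim\mathcal Z_w^{\rm MHV}(N)\ge\frac r2\log2^e\ge\frac1{192}\min(N,w)\log\Big(2+\frac wN\Big).$$

This proves (1.4).

The same bounds locate the threshold in depth. For fixed $N$ the count (5.3) is $O(w^{(D-1)N})$. On the other hand, (4.2) and (4.4) give $\dim\mathfrak D_r\mathcal Z_w\ge(c_r\,w/\log w)^{r-2}$ for large $w$, with $c_r>0$. So the amplitude contains all MZVs of depth $r\le N-3$. Under the period conjecture, for $r\ge(D-1)N+3$ it contains a fraction of $\mathfrak D_r\mathcal Z_w$ that tends to zero as $w\to\infty$.

### 5.4. Consequences for the matrices $P$ and $M$

Assume (1.1) and the period conjecture. The $d_w$ words of weight $w$ multiply the vectors

$$P_{2k}\,M_{i_l}\cdots M_{i_1}A,\qquad2k+i_1+\dots+i_l=w. \tag{5.6}$$

Their components for our color ordering span a space of kinematic functions of dimension $\dim\mathcal Z_w^D(N)$.

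For $N\ge w/2+3$ these $d_w$ functions are therefore linearly independent, even after restriction to MHV amplitudes on the null plane. No word in (1.1) can then be dropped or combined with others. In particular the $M_i$ satisfy no non-commutative polynomial relation of weight $w$ with rational coefficients. For $N\le w/170$ the same functions span at most $e^{0.273w}$ dimensions, whatever the polarizations.

## 6. Conclusion

We have computed the MHV disk amplitude on a null plane in closed form, with matrices of size $N-2$. It follows that every MZV occurs in a four-dimensional gluon amplitude. Under the period conjecture, the number of gluons required at weight $w$ is bounded above and below by multiples of $w$. Eq. (1.4) describes the crossover from polynomial growth at fixed $N$ to the full exponential growth of $d_w$.

We have not determined the best constants in (1.4) and (1.5). The lower bound in (1.5) also relies on the spacetime dimension being fixed. If all $N(N-3)/2$ invariants and all entries of $A$ are treated as independent, counting monomials gives only $N\ge c\sqrt w$. We do not know the true order of the threshold in that setting.

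## Appendix A. The null-plane limit

We derive (3.11). Under the assumptions of section 3.4, and for small $\epsilon>0$, all exponents (3.5) are positive. So all integrals in (3.10) converge. The left side of (3.10) is continuous at $\epsilon=0$, because the $F^\sigma$ are holomorphic there.

Deleting the root splits a tree $T$ into components $S_1,\dots,S_m$, which contain $n-m$ edges in total. An edge from $0$ to $k$ carries the factor $\alpha'/b_k$ in (3.10). An edge from $j\ge1$ to $k$ carries $\alpha'\epsilon(k-j)b_j/b_k$. The prefactor of $T$ is thus proportional to $\epsilon^{n-m}$, and we need the pole of order $n-m$ of $\int u\,\omega_T$.

We use the compactification of the domain by the associahedron [8,18]. Its facets are labeled by the intervals $c$ of points that collide. Near a corner there are coordinates $x_c$, one for each interval in a nested family. In these coordinates $u\,\omega_T$ equals $\prod_cx_c^{s_c-1}$ times a smooth density.

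Call $c$ *light* if $c\subset\{1,\dots,n\}$. For a light interval,

$$s_c=\alpha'\epsilon\,\kappa_c,\qquad\kappa_c=\sum_{j<k\ \text{in}\ c}(k-j)\langle jk\rangle>0.$$

All other $s_c$ stay bounded away from zero. Use a partition of unity, and for each light interval write

$$x^{s-1}=\frac{\delta(x)}s+[x^{s-1}]_+$$

on $[0,1]$. The second term is a distribution that stays bounded as $s\to0$. This expresses the integral as a sum of bounded terms divided by $\prod_{c\in K}s_c$. Here $K$ runs over the nested families of light intervals along which $\omega_T$ has poles.

When the points of $c$ are scaled together by $x$, the measure gives $x^{|c|-2}dx$, and each edge inside $c$ gives $x^{-1}$. So $\omega_T$ has a pole along $c$ exactly when $c$ is connected in $T$. Every $c\in K$ therefore lies in a single component $S_l$.

A nested family of subsets of $S_l$, each with at least two elements, has at most $|S_l|-1$ members. Equality requires a complete binary bracketing of $S_l$. Hence $|K|\le n-m$. Equality holds only if every $S_l$ is an interval and $K$ brackets each of them completely. All other terms vanish in the limit.

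For a maximal $K$, the coefficient of the pole is the integral of the iterated residue over the corresponding face. On this face each $S_l$ has collapsed to one point $z_l$. The residue of $\omega_T$ is $\prod_l(\pm dz_l/z_l)$, where the $l$-th sign depends only on the tree and the bracketing inside $S_l$. At $\epsilon=0$ the factor $u$ becomes $\prod_lz_l^{\alpha'a_{S_l}}(1-z_l)^{\alpha'b_{S_l}}$.

The sums over trees and bracketings now factorize over the intervals. An interval $S$ receives $\alpha'^{|S|}\epsilon^{|S|-1}$ from its vertices and $(\alpha'\epsilon)^{1-|S|}$ from its poles. This leaves $\alpha'\hat J_S$, with

$$\hat J_S=\sum\pm\frac1{b_{\rm root}}\ \prod_{\text{edges }j\to k}\frac{(k-j)\,b_j}{b_k}\ \prod_{c\in K}\frac1{\kappa_c}.$$

The sum runs over rooted trees on $S$, and over complete bracketings $K$ of $S$ by intervals connected in the tree. This expression is independent of $\alpha'$, of the other gluons, and of the position of $S$ in $\{1,\dots,n\}$. That is the statement (3.11).
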